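\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\Qb{\overline{\mathbb{Q}}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\r{\rightarrow}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\title{Galois Symmetries of Real and Hermitian Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend complex conjugation on $2$-complete Real cobordism to an action of
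$\Z/2\times\Gal(\Qb/\Q)$ by $E_\infty$ ring automorphisms, in which the Galois
group acts by Adams operations. The Galois group acts in the same way on $MSO$,
$MSpin$, $MString$ and all the higher covers. These actions exist even though the
stable Adams conjecture fails for real vector bundles; we show that the conjecture
becomes true over the spherical Witt vectors of $\F_4$. The method also gives an
$E_\infty$ involution on algebraic cobordism over any quasi-compact quasi-separated base.
\end{abstract}

\maketitle

\section{Introduction}

Real cobordism $M\R$ is complex cobordism together with the action of complex
conjugation. Its coefficients were computed by Hu and Kriz \cite{hk}, who also
wondered whether the group $\Z/2$ could be made larger (see the introduction to
\cite{thc}). Hill, Hopkins and Ravenel \cite{hhr} enlarge the group by passing to a
smash power of $M\R$. The $\Z/2\times\Z/2$-spectrum of \cite{thc} keeps $MU$ as its
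underlying spectrum, but the new factor acts trivially after Borel completion. There
is an obvious candidate for symmetries which do move the homotopy groups: conjugation
is the Adams operation $\psi^{-1}$, so one asks for the other Adams operations.

\vspace{3mm}
If conjugation is ignored, they are available. Sullivan \cite{sul} deduced the Adams
conjecture from the action of the Galois group on the completed homotopy types of
algebraic varieties. For complex bundles, the conjecture holds as a statement about
maps of spectra (Friedlander \cite{fr}, Bhattacharya and Kitchloo \cite{bk}). Passing
to Thom spectra gives $E_\infty$ Adams operations on $MU$, which are used, for
example, in the disproof of the telescope conjecture \cite{bhls}. For real bundles
this route is closed at the prime $2$. Madsen \cite{mad} showed that no solution
$BSO\r G/O$ of the Adams conjecture is an $H$-map, so $J\circ(\psi^3-1)$ is not null
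as a map of spectra. This is a difficulty for $MSpin$ and $MString$, and also for
$M\R$, since the fixed points of a Real bundle form a real bundle.

\vspace{3mm}
In this paper, we show that the Thom spectra have all the expected symmetries
nevertheless. After completion at $2$, {\em the action of $\Z/2$ on the $E_\infty$
ring $M\R$ extends to an action of $\Z/2\times\Gal(\Qb/\Q)$}, in which $\sigma$
multiplies $\pi_{2i}MU$ by the $i$'th power of its cyclotomic character. Likewise,
$\Gal(\Qb/\Q)$ acts by Adams operations on each of the $E_\infty$ rings
$MO\langle k\rangle$, $k\geq2$ (Theorem \ref{tmain}). The action on $M\R$ is by maps of genuine
commutative ring spectra, so it passes to the norms of \cite{hhr} (Corollary
\ref{cnorm}). We also find that Madsen's obstruction is killed by an unramified
quadratic extension: $J\circ(\psi^q-1)$ is null, for all $q\in\Z_2^\times$, over the
spherical Witt vectors of $\F_4$ (Theorem \ref{tadams}).

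\vspace{3mm}
The difficulty lies in the products. The unit sphere of a real vector space has an
algebraic model, the quadric $q=1$, but the formula for the join of two spheres
involves square roots of positive numbers. We replace the join by the Thom--Sebastiani
sum of functions, modulo functions with a free linear summand. This is the convolution
product from the theory of exponential motives \cite{ks,fj,gp}, of which we need only an
elementary version. To get a sphere out of it, one must choose a half-plane in $\C$.
There is a circle of such choices, and the Galois group fixes only the circle as a
whole. Thus we get a Galois equivariant $J$-homomorphism, not over the sphere spectrum,
but over the cochains on a circle. The main point is that the circle can be removed
{\em after} forming the Thom spectrum, by letting the roots of unity rescale the quadratic forms.

\vspace{3mm}
The motivation for \cite{thc} was the algebraic Hermitian cobordism spectrum $MGL\R$ of
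Hu, Kriz and Ormsby \cite{hko}, which is built, over a field, from the same quadrics. Our
method applies to these Thom spaces directly, and gives an action of $\Z/2$ on the
$E_\infty$ ring $MGL$ over any quasi-compact quasi-separated scheme, with no completion
(Theorem \ref{tmgl}). Here we treat only the homotopy coherent action. We do not
construct a ring in the genuine equivariant motivic category, and we do not compare our
products with those considered in \cite{hko}.

\vspace{3mm}
Section \ref{squad} constructs the equivariant $J$-homomorphism. Section \ref{sgal}
passes to Thom spectra and proves the topological theorems. The Appendix, which
depends only on the formal part of Section \ref{squad}, treats algebraic cobordism.

\vspace{3mm}

\section{Quadratic forms and the circle of half-planes}
\label{squad}

\noindent
{\bf Notation:}
We work with $\infty$-categories. ``Monoidal'' means symmetric monoidal, ``ring'' means
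$E_\infty$ ring, and an action of a discrete group is a homotopy coherent action. An
{\em oplax} functor has coherent structure maps $F(X\otimes Y)\r F(X)\otimes F(Y)$ and
$F(1)\r 1$. Until the Appendix, we work in $2$-complete spectra, so that suspension
spectra, smash products, colimits and Thom spectra are completed. The unit is $S$, and
$D$ denotes the dual. The Picard spectrum of the $2$-complete modules over a ring $R$ is
$\pic(R)$, and $bgl_1R=\tau_{\geq1}\pic(R)$. We regard $\Qb$ as a subfield of $\C$, and put
$$\Gamma=\Gal(\Qb/\Q),\qquad \mu=\{\text{all roots of unity}\},\qquad G=\mu\rtimes\Gamma,$$
all as discrete groups. The cyclotomic character is $\chi:\Gamma\r\Z_2^\times$; it is
onto. The unit circle in $\C$ is $T$.

\vspace{3mm}
We start with a formal device for discarding linear summands.

\begin{lemma}
\label{lform}
Let $\V$ be a small monoidal $\infty$-category with maps $e:1\r A$ and $p:A_0\r1$.
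Assume there is an equivalence $A\otimes A\simeq A\otimes A_0$ under which $A\otimes e$
becomes a section of $A\otimes p$. Let $L$ be an oplax functor from $\V$ to a stable
presentably monoidal $\infty$-category $\mathcal{C}$ which inverts all the maps
$X\otimes p$. Then
$$K_L(X)=\fib(L(X)\r L(X\otimes A))$$
is an oplax functor, and $K_L\r L$ is a map of oplax functors. The construction is
natural in $L$, and with respect to monoidal automorphisms of $\V$ which preserve $e$
and $p$ up to isomorphism.
\end{lemma}

\Proof
Give the presheaves of spectra on $\V$ the Day convolution product, and let $\D$ be the
stable localization at the maps $X\otimes p$. This localization is compatible with the
product, so we have a monoidal functor $y:\V\r\D$. Since $L$ is oplax, the functor
$$\mathcal{C}\r\D,\qquad c\mapsto \operatorname{map}(L(-),c)$$
is lax monoidal. The left adjoint of a lax monoidal functor is canonically oplax
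\cite{hhln}. In our case the left adjoint is the colimit-preserving extension
$\widetilde L:\D\r\mathcal{C}$ of $L$.

In $\D$, the map $A\otimes e$ is a section of an equivalence. Hence $e:1\r A$ is an
idempotent object in the sense of \cite[4.8.2]{ha}. Let $E$ be its fiber, and let $\D_0$
be the full subcategory of objects $X$ with $X\otimes A=0$. Then $\D_0$ is monoidal with
unit $E$, and $X\mapsto X\otimes E$ is a monoidal functor $\D\r\D_0$, right adjoint to the
inclusion. So the inclusion is oplax, and the counit $X\otimes E\r X$ is a map of oplax
functors. Now $K_L(X)=\widetilde L(y(X)\otimes E)$. The categories $\D$ and $\D_0$ depend
only on the isomorphism classes of $p$ and $A$, which gives the naturality.
\qed

\vspace{3mm}
Our oplax functors will come from pairs $(X,U)$, where $U$ is open in $X$. Pairs are
multiplied by the rule
\begin{equation}
\label{epair}
(X,U)\otimes(X',U')=(X\times X',\,U\times X'\cup X\times U').
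\end{equation}
In sheaves, (\ref{epair}) is the pushout product of the two inclusions. Therefore, if
$\Pi$ is a monoidal functor which satisfies descent for open covers, then
$(X,U)\mapsto\Pi X/\Pi U$ is monoidal.

For a smooth variety $X$ over $\Qb$, let $\Pi X=\Sigma^\infty_+X(\C)$. This spectrum is
dualizable. By Artin's comparison theorem \cite[XI, 4.4]{sga}, applied to the Postnikov
sections of the mod $2^n$ Moore spectra, $D\Pi X$ is the \'etale cohomology ring of $X$
with coefficients in $S$. That ring depends only on the underlying scheme of $X$. The
monoidal structure of $\Pi$ is determined by the fact that $D\Pi$ takes products to
coproducts of rings. It follows that the monoidal functor $\Pi$ is invariant under the
action of $\Gamma$ on smooth $\Qb$-varieties. This is Sullivan's Galois symmetry.

\vspace{3mm}
Now let $\V$ be the category whose objects are smooth $\Qb$-varieties $X$ with a function
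$f:X\r\A^1$. Morphisms commute with the functions, and
$$(X,f)\otimes(X',f')=(X\times X',f+f').$$
The group $G$ acts on $\V$, with $\lambda\in\mu$ replacing $f$ by $\lambda f$. If
$f+f'\neq0$, then $f\neq0$ or $f'\neq0$. So $(X,f)\mapsto(X,X_{f\neq0})$ is an oplax
functor to pairs, and
$$L(X)=\Pi X/\Pi X_{f\neq0}$$
is a $G$-invariant oplax functor. Take $A=(\A^1,t)$ and $A_0=(\A^1,0)$, where $t$ is the
coordinate, and let $e$ be the origin. The map $(a,b)\mapsto(a+b,b)$ gives the equivalence
required in Lemma \ref{lform}. We get a $G$-invariant oplax functor $K=K_L$. In particular,
$$\Lambda=DK(1)$$
is a ring with an action of $G$, and $DK$ is a $G$-equivariant lax monoidal functor to
$\Lambda$-modules.

If we give up the action of $\Gamma$, we can identify $K$. Put
$$U_X=\{(x,\theta)\in X(\C)\times T\mid \re(\theta^{-1}f(x))>0\},$$
$$Q(X)=\Sigma^\infty_+(X(\C)\times T)/\Sigma^\infty_+U_X.$$
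If a sum of two complex numbers has positive real part, then so does one of them. Thus the
diagonal of $T$ makes $Q$ oplax. It is $\mu$-invariant, with $\mu$ rotating $T$.

\begin{lemma}
\label{lbetti}
There is a $\mu$-equivariant equivalence of oplax functors $Q\simeq K$. In particular,
$\Lambda\simeq S^T$, with $\mu$ acting by rotation.
\end{lemma}

\Proof
Forgetting $\theta$ gives a map of oplax functors $Q\r L$, and $Q$ inverts the maps
$X\otimes p$. We claim that both maps in
$$Q\leftarrow K_Q\r K_L$$
are equivalences. On $X\otimes A$ we may use $f+t$ as a coordinate. Then $U_{X\otimes A}$ is
a bundle of half-planes over $X(\C)\times T$, so $Q(X\otimes A)=0$. This takes care of the
first map. For the second, note that $U_X\r X_{f\neq0}(\C)$ is a bundle of open
half-circles. Hence
$$\cofib(Q(X)\r L(X))\simeq\cofib(\Sigma^\infty_+(X(\C)\times T)\r\Sigma^\infty_+X(\C)).$$
The right hand side does not involve $f$, and it takes $X\r X\otimes A$ to an equivalence.
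\qed

\vspace{3mm}
Let $\epsilon:\Lambda\r S$ be evaluation at $1\in T$. We shall think of $\Lambda$-modules as
local systems on $T$. Taking sections over $T$ has a monoidal left adjoint
$N\mapsto\widetilde N$, and the fiber of $\widetilde N$ at $1$ is
$\epsilon_*N=S\otimes_\Lambda N$. Since $T$ is a finite complex, taking sections preserves
colimits, so the left adjoint is fully faithful. Its image is the localizing subcategory
generated by the constant local system. Local systems on $T$ are modules over
$S[z^{\pm1}]$, where $z$ is the monodromy, and the constant one is $S[z^{\pm1}]/(z-1)$.
So the image consists of those local systems on whose mod $2$ homotopy groups $z-1$ acts
locally nilpotently. We call them {\em unipotent}. Every invertible local system is
unipotent, since its monodromy is an odd $2$-adic integer.

Let $\Lambda'$ be the ring $S^T$, considered as a $\Lambda$-algebra through the squaring map
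of $T$. It corresponds to a dualizable local system with fiber $S\times S$ and monodromy of
order $2$, which is unipotent as well.

Let $GW$ be the (uncompleted) group completion of the groupoid of non-degenerate quadratic
spaces $(V,q)$ over $\Qb$, under orthogonal sum. It has an action of $G$. A {\em positive
form} of $V_\C$ is a real form $V_+\subset V_\C$ on which $q$ is real and positive definite.
The space of positive forms is $O_n(\C)/O(n)$, which is contractible. So $V\mapsto V_+$
defines a map $GW\r ko$. We write $J$ both for the real $J$-homomorphism $ko\r\pic(S)$ and
for its composite with this map.

\begin{proposition}
\label{pgamma}
There is a $G$-equivariant map of spectra
$$\gamma:GW\r\pic(\Lambda)$$
such that, forgetting the actions, $\epsilon_*\gamma\simeq J$, and
$\Lambda'\otimes_\Lambda\gamma\simeq\Lambda'\otimes_SJ$ as maps to $\pic(\Lambda')$.
\end{proposition}

\Proof
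Quadratic spaces map to $\V$ by a $G$-equivariant monoidal functor. Let $V$ be such a space,
and consider the pair $(V_\C\times T,U_V)$ over $T$. Its pullback along $\theta=\phi^2$ is a
product, by the map
\begin{equation}
\label{etriv}
(v,\phi)\mapsto(\phi^{-1}v,\phi).
\end{equation}
So the fiberwise quotient is a local system $\mathcal{S}_V$ on $T$, whose fiber at $1$ is the
suspension spectrum of $V_\C/\{\re q>0\}$.

Choose a positive form, and write $v=x+iy$ with $x,y\in V_+$. Then $\re q(v)=q(x)-q(y)$.
Shrinking $y$ to $0$ shows that the inclusion
\begin{equation}
\label{epos}
(V_+,V_+\smallsetminus0)\r(V_\C,\{\re q>0\})
\end{equation}
is a homotopy equivalence of pairs. The maps (\ref{epos}) are compatible with orthogonal sums
and with (\ref{epair}), and they depend continuously on $V_+$. Therefore $\mathcal{S}_V$ is
invertible, the oplax structure maps
$\mathcal{S}_{V\oplus V'}\r\mathcal{S}_V\otimes\mathcal{S}_{V'}$ are equivalences, and the
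monoidal functor $V\mapsto(\mathcal{S}_V)_1$ is $V\mapsto S^{V_+}$.

By Lemma \ref{lbetti}, $DK(V)$ is the module of sections of $\mathcal{S}_V^{-1}$, compatibly
with products. These local systems are unipotent. Hence $DK$, restricted to quadratic spaces,
is a monoidal functor to invertible $\Lambda$-modules. It is $G$-equivariant by construction.
Let $\gamma$ be the negative of the induced map of spectra, so that
$\widetilde{\gamma(V)}=\mathcal{S}_V$. Taking the fiber at $1$ gives
$\epsilon_*\gamma\simeq J$. Base change to $\Lambda'$ corresponds to pullback along the
squaring map, by the projection formula. The trivialization (\ref{etriv}) is natural in $V$
and compatible with sums, which proves the last statement.
\qed

\vspace{3mm}

\section{The Galois action on cobordism}
\label{sgal}

We need to recall two comparison theorems. By Suslin \cite{sus1,sus2}, the map
$K(\Qb)\r ku$ from algebraic $K$-theory is a $2$-adic equivalence. By Karoubi
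\cite{kar1,kar2}, so is $GW\r ko$. The Bott element in $\pi_2K(\Qb)^\wedge_2$ generates the
Tate module of the $2$-power roots of unity, so $\sigma\in\Gamma$ acts on
$\pi_{2i}K(\Qb)^\wedge_2$ by $\chi(\sigma)^i$. The forgetful map embeds
$\pi_{4i}GW^\wedge_2$ into $\pi_{4i}K(\Qb)^\wedge_2$, so $\sigma$ acts there by
$\chi(\sigma)^{2i}$. Put
$$bo\langle k\rangle=\tau_{\geq k}(GW^\wedge_2),\quad k\geq1.$$
Self-maps of this spectrum are the same as self-maps of its $K(1)$-localization
$KO^\wedge_2$, and those are determined by their effect on the groups $\pi_{4i}$, $i\gg0$
(see \cite{ahs}). Consequently,
\begin{equation}
\label{epsi}
\sigma\simeq\psi^{\chi(\sigma)}\quad\text{on }bo\langle k\rangle.
\end{equation}
The homotopy groups of $bgl_1\Lambda$ are finitely generated $\Z_2$-modules. So this spectrum
is $2$-complete, and $\gamma$ induces a $G$-equivariant map
$$\gamma:bo\langle1\rangle\r bgl_1\Lambda.$$
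The two equivalences of Proposition \ref{pgamma} extend to $bo\langle1\rangle$ for the same
reason.

\vspace{3mm}
For Real cobordism, consider the groupoid of triples $(V,W,b)$, where $b:V\otimes W\r\Qb$ is a
perfect pairing. It is equivalent to the groupoid of finite-dimensional vector spaces. The
group $\Z/2\times G$ acts on it: $\Z/2$ exchanges $V$ and $W$, and $\mu$ rescales $b$. The
hyperbolic functor
$$(V,W,b)\mapsto(V\oplus W,q),\qquad q(v,w)=b(v,w),$$
is monoidal and $\Z/2\times G$-equivariant, for the trivial action of $\Z/2$ on the target.
Writing $bu=\tau_{\geq2}(K(\Qb)^\wedge_2)$, we get a $\Z/2\times G$-equivariant map
\begin{equation}
\label{ehyp}
bu\r bo\langle1\rangle.
\end{equation}
Over $\C$, the choice of a Hermitian metric on $V$ is contractible, and it identifies $W$ with
$\overline V$. The exchange then becomes complex conjugation, and $\{(v,\overline v)\}$ is a
positive form of $V\oplus W$ (compare the Appendix of \cite{thc}). Thus, as a
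$\Z/2$-equivariant map, (\ref{ehyp}) is the completion of the map which takes a complex bundle
to its underlying real bundle. The Thom spectrum of its composite with $J$ is the ring
$M\R^\wedge_2$ with its $\Z/2$-action. We use here that completing the base space does not
change its mod $2$ homology, and hence does not change the completed Thom spectrum.

\vspace{3mm}
The following lemma removes the circle.

\begin{lemma}
\label{ldesc}
Let $N$ be a $\Lambda$-module with a compatible action of $\mu$. Suppose that $\epsilon_*N$ is
bounded below and has finite mod $2$ homotopy groups. Then the composite
$$N^{h\mu}\r N\r\epsilon_*N$$
is an equivalence.
\end{lemma}

\Proof
The module $N$ is the spectrum of sections of the $\mu$-equivariant local system
$\widetilde N$ on $T$. So $N^{h\mu}$ is the spectrum of sections of a local system on the
Borel construction $T_{h\mu}$, with fiber $\epsilon_*N$. Since $T=\R/\Z$ and $\mu=\Q/\Z$, this
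Borel construction is $B\Q$. The map in question is therefore
$$(\epsilon_*N)^{h\Q}\r\epsilon_*N.$$
The group $\Q$ has no non-trivial finite quotients, so it acts trivially on any finite abelian
group $P$. Moreover, $H^s(\Q;P)=0$ for $s>0$. The homotopy fixed point spectral sequence now
shows that the map is an equivalence mod $2$. Both sides are $2$-complete.
\qed

\begin{theorem}
\label{tmain}
(a) The action of $\Z/2$ on the $E_\infty$ ring $M\R^\wedge_2$ extends to an action of
$\Z/2\times\Gamma$. An element $\sigma\in\Gamma$ acts on $\pi_{2i}MU^\wedge_2$ as
multiplication by $\chi(\sigma)^i$.

(b) For each $k\geq2$, the group $\Gamma$ acts on the $E_\infty$ ring
$MO\langle k\rangle^\wedge_2$. Under the Thom isomorphism, $\sigma$ acts on $2$-adic homology as
$\psi^{\chi(\sigma)}$ does on the homology of $BO\langle k\rangle$. In particular, it acts on
$\pi_{4i}\otimes\Q$ as multiplication by $\chi(\sigma)^{2i}$.
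\end{theorem}

\Proof
Let $c$ be $bu$ in case (a), and $bo\langle k\rangle$ in case (b). In case (a), all the
constructions below carry an additional commuting action of $\Z/2$. We have a $G$-equivariant
map
$$c\r bo\langle1\rangle\r bgl_1\Lambda.$$
Let $N$ be its Thom spectrum, that is, the colimit of the corresponding diagram of
$\Lambda$-modules over $\Omega^\infty c$. This is a commutative $\Lambda$-algebra \cite{acb}.
By functoriality, $G$ acts on the ring $N$, compatibly with its action on $\Lambda$.

Thom spectra commute with base change. So by Proposition \ref{pgamma}, $M=\epsilon_*N$ is the
ring $M\R^\wedge_2$, respectively $MO\langle k\rangle^\wedge_2$. It is connective with finite
mod $2$ homotopy groups. By Lemma \ref{ldesc}, the ring map
\begin{equation}
\label{ekey}
N^{h\mu}\r N\r M
\end{equation}
is an equivalence. In case (a) it is $\Z/2$-equivariant, since $\Z/2$ acts trivially on
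$\Lambda$. The source of (\ref{ekey}) has an action of $G/\mu=\Gamma$, and this is the required
action.

It remains to compute its effect on homology. Write $H_*X=\pi_*(H\Z_2\otimes X)$, and put
$\Lambda_\Z=H\Z_2\otimes\Lambda$. The homotopy ring of $\Lambda_\Z$ is exterior over $\Z_2$ on a
class $\zeta$ of degree $-1$. Hence $\pic(\Lambda_\Z)$ has no homotopy above degree $1$. Since
$c$ is $1$-connected, the map $c\r\pic(\Lambda_\Z)$ has a contractible space of
null-homotopies. The resulting Thom isomorphism
$$H_*N\cong H_*(\Omega^\infty c)\otimes_{\Z_2}\pi_*\Lambda_\Z$$
is therefore $G$-equivariant. The ideal $(\zeta)$ is $G$-invariant, so we get a $G$-equivariant
map
$$H_*N\r H_*N/(\zeta)=H_*(\Omega^\infty c).$$
This is also the map induced by $N\r M$, followed by the Thom isomorphism for $M$. Composing
with the first map of (\ref{ekey}), we see that the Thom isomorphism
$H_*M\cong H_*(\Omega^\infty c)$ is $\Gamma$-equivariant.

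By (\ref{epsi}), this proves the statement about homology in (b). In both cases,
$H_*(\Omega^\infty c)\otimes\Q$ is generated as an algebra by the Hurewicz image of $\pi_*c$,
so $\sigma$ acts on it by $\chi(\sigma)^i$ in degree $2i$. The statements about homotopy
follow, because the Hurewicz map of $M$ is a rational isomorphism and $\pi_*MU^\wedge_2$ has no
torsion.
\qed

\vspace{3mm}
\noindent
{\bf Comment:} The group $\Gamma$ acts here as an abstract group. We make no claim of
continuity, or that the action factors through $\chi$. Also, although the composite
(\ref{ekey}) is an equivalence, its second map is not $\Gamma$-equivariant in any evident way,
because $\Gamma$ moves the augmentation $\epsilon$. This is why the theorem does not contradict
\cite{mad}.

\begin{corollary}
\label{cnorm}
The group $\Gamma$ acts on the genuine commutative $\Z/2$-ring spectrum $M\R^\wedge_2$. For each
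finite group $H\supset\Z/2$, it acts on the genuine commutative $H$-ring spectrum
$(N_{\Z/2}^HM\R)^\wedge_2$.
\end{corollary}

\Proof
The Borel completion of an $E_\infty$ ring with $\Z/2$-action is functorially a genuine
commutative ring spectrum \cite[Section 2]{hm}. The map from $M\R$ to its Borel completion is an
equivalence \cite[Theorem 4.1]{hk}, and this remains true after $2$-completion. This proves the
first statement. For the second, apply the norm functor. The map
$N_{\Z/2}^HM\R\r N_{\Z/2}^H(M\R^\wedge_2)$ is a mod $2$ equivalence, since on each spectrum of
geometric fixed points it is a smash product of mod $2$ equivalences.
\qed

\vspace{3mm}
\noindent
{\bf Example:} Let $q$ be any odd $2$-adic integer, and choose $\sigma$ with $\chi(\sigma)=q$.
We get an action of $\Z$ on $M\R^\wedge_2$ by genuine commutative ring automorphisms. If
$\alpha$ is the sign representation, then restriction identifies $\pi_{i(1+\alpha)}M\R$ with
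$\pi_{2i}MU$ \cite{hk}. So the generator acts on $\pi_{i(1+\alpha)}M\R^\wedge_2$ as
multiplication by $q^i$. In particular, $M\R$ has an $E_\infty$ operation $\psi^3$. By part (b)
of the theorem, so do $MSpin$ and $MString$.

\vspace{3mm}
We now return to the $J$-homomorphism itself. Let $S_{W(\F_4)}$ be the \'etale $S$-algebra with
$\pi_0=W(\F_4)=\Z_2[\sqrt{-3}]$.

\begin{theorem}
\label{tadams}
For every $q\in\Z_2^\times$, the composite
$$bo\langle1\rangle\xrightarrow{\psi^q-1}bo\langle1\rangle\xrightarrow{J}bgl_1S\r
bgl_1S_{W(\F_4)}$$
is null as a map of spectra.
\end{theorem}

\Proof
Choose $\sigma\in\Gamma$ with $\chi(\sigma)=q$, and let
$\epsilon'=\epsilon\circ\sigma:\Lambda\r S$. By (\ref{epsi}) and the equivariance of $\gamma$,
$$J\circ\psi^q\simeq\epsilon_*\gamma\circ\sigma\simeq\epsilon'_*\gamma.$$
Put $R=\epsilon'_*\Lambda'$. Base changing the last equivalence of Proposition \ref{pgamma}
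along $\Lambda'\r R$ gives
$$R\otimes_S(J\circ\psi^q)\simeq R\otimes_SJ.$$
It is therefore enough to find a ring map $R\r S_{W(\F_4)}$.

The squaring map of $T$ is a double cover. So the local system of $\Lambda'$ is an extension of
two invertible local systems, and
$$\Lambda'\otimes_\Lambda\Lambda'\simeq\Lambda'\times\Lambda'$$
as $\Lambda'$-algebras. Consequently $R$ is an extension of two invertible $S$-modules, and
$R\otimes R\simeq R\times R$. The Poincar\'e polynomial $P$ of the mod $2$ homology of $R$
satisfies $P^2=2P$, so $P$ is $0$ or $2$. The two invertible modules come from local systems
whose fibers are $S^0$; they are the unit and a module whose square is the unit. Hence both are
$S^0$, the Euler characteristic of $R$ is $2$, and $P=2$.

Thus $R$ is a free $S$-module of rank $2$. The isomorphism
$\pi_0R\otimes_{\Z_2}\pi_0R\cong\pi_0R\times\pi_0R$ shows that $\pi_0R$ is \'etale over $\Z_2$.
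It is therefore $\Z_2\times\Z_2$ or $W(\F_4)$. In both cases it maps to $W(\F_4)$. A map on
$\pi_0$ out of an \'etale algebra lifts to a map of rings \cite[7.5.4]{ha}, which finishes the
proof.
\qed

\vspace{3mm}
By Madsen's theorem, some extension of the sphere is needed when $q=3$.

\section{Appendix: The involution on algebraic cobordism}
\label{sapp}

Let $B$ be a quasi-compact quasi-separated scheme. Nothing is completed in this section. We
regard a smooth algebraic stack $X$ over $B$ as a Nisnevich sheaf on smooth $B$-schemes, and
write $\Pi X=\Sigma^\infty_+X\in SH(B)$.

Let $Y_n$ be the stack of triples $(V,W,b)$, where $V$ and $W$ are vector bundles of rank $n$ and
$b:V\otimes W\r\mathcal{O}$ is a perfect pairing. Thus $Y_n\simeq BGL_n$. Let $Q_n\r Y_n$ be the
bundle of quadrics
$$\{(v,w)\in V\oplus W\mid b(v,w)=1\}.$$
Exchanging $(V,v)$ and $(W,w)$ gives an action of $\Z/2$ on
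$$MH(n)=\Pi Y_n/\Pi Q_n.$$
These are the Hermitian Thom spaces of \cite{hko} and of the Appendix of \cite{thc}. For
example, $MH(1)$ is the pointed stack $B\Gm$, with $\Z/2$ acting by inversion. Projection to $v$
makes $Q_n$ an affine bundle over the complement of the zero section in $V$. So if we forget the
action, $MH(n)$ is the usual Thom space $MGL(n)$. The usual product, however, is defined in terms
of $v$ alone, and does not visibly commute with the exchange.

\begin{theorem}
\label{tmgl}
The graded $E_\infty$ ring $\bigoplus_nMGL(n)$ has an action of $\Z/2$ whose weight $n$ part is
$MH(n)$. This induces an action of $\Z/2$ on the $E_\infty$ ring $MGL\in SH(B)$.
\end{theorem}

\Proof
We use Lemma \ref{lform} again, with the algebraic group $\Gm$ in the role of $\mu$. An object of
$\V$ is now a smooth stack $X$ over $B$, with a line bundle $\LL$, a section $s$ of $\LL$, and a
locally constant weight $X\r\mathbb{N}$. We require the part of each weight to be of finite
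presentation. The product is
$$X\otimes X'=X\times_{B\Gm}X',$$
with the sections and the weights added. The unit is $B\Gm$. Let $A$ and $A_0$ be the total space
of the universal line bundle over $B\Gm$, with the tautological section and the zero section
respectively. As before, $A\otimes A\simeq A\otimes A_0$.

The maps $X\otimes X'\r X\times X'$ and $B\Gm\r B$ make $X\mapsto(X,X_{s\neq0})$ an oplax functor to
pairs. Hence $L(X)=\Pi X/\Pi X_{s\neq0}$ is an oplax functor to graded objects of $SH(B)$. It
inverts the vector bundle projections $X\otimes A_0\r X$. We obtain an oplax functor $K$. Let
$\LL^\times$ be the complement of the zero section in the total space of $\LL$. After a translation
by $s$, the map $X\r X\otimes A$ becomes the section $s$ of that total space. Since $\Pi$ inverts
this section,
\begin{equation}
\label{ek}
K(X)=\cofib(s:\Pi X_{s\neq0}\r\Pi\LL^\times),
\end{equation}
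and $K(X)\r L(X)$ is induced by the projection $\LL^\times\r X$.

Let $\HH$ be the stack of tuples $(\LL,V,W,b,v,w)$, where $b:V\otimes W\r\LL$ is a perfect pairing,
and $v$, $w$ are sections of $V$, $W$. Give it the section $s=b(v,w)$, and the rank of $V$ as weight.
Direct sum makes $\HH$ a commutative monoid in $\V$, and $\Z/2$ acts on this monoid by the exchange.
A point of $\LL^\times$ trivializes $\LL$, so (\ref{ek}) gives a $\Z/2$-equivariant equivalence
$$K(\HH)\simeq\bigoplus_nMH(n).$$
The monoid $\HH$ is a monoidal functor $I\mapsto\HH^{\otimes I}$ on finite sets. Composing with $K$,
we get an oplax functor $F(I)=K(\HH^{\otimes I})$ with an action of $\Z/2$. To make $K(\HH)$ a ring
with $\Z/2$-action, we must show that the structure maps of $F$ are equivalences. For this purpose we
may forget the action.

Let $Z$ be the stack of pairs $(V,v)$, and let $Z^\circ$ be the open substack where $v$ is nowhere
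zero. Under direct sum, $(Z,Z^\circ)$ is a commutative monoid for the product (\ref{epair}). The
associated graded ring is
$$R=\Pi Z/\Pi Z^\circ=\bigoplus_nMGL(n)$$
with its usual multiplication. If $\sum_{i\in I}b_i(v_i,w_i)\neq0$ at a point, then some $v_i$ is
non-zero there. So remembering only the pairs $(V_i,v_i)$ defines maps of oplax functors of $I$,
\begin{equation}
\label{ered}
F(I)\r L(\HH^{\otimes I})\r R^{\otimes I}.
\end{equation}
By (\ref{ek}), $F(I)$ is the cofiber of the inclusion of the quadric $\sum b_i(v_i,w_i)=1$ into the
total space of $\bigoplus_i(V_i\oplus V_i^\vee)$. This total space is a vector bundle over $Z^I$. The
quadric is an affine bundle over the open substack of $Z^I$ where $(v_i)_{i\in I}$ is nowhere zero.
Therefore the composite (\ref{ered}) is an equivalence for every $I$, including the empty set. (This
is a form of the dimensional reduction of \cite{ks}.) The target of (\ref{ered}) is a monoidal functor
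of $I$, so $F$ is monoidal too, and $K(\HH)\simeq R$ as graded rings. The first statement follows.

Let $\beta:S^{2,1}\r MGL(1)$ be the bottom cell. The localization $R[\beta^{-1}]$ is periodic algebraic
cobordism, and its part of weight $0$ is the ring $MGL$ \cite[Section 16]{bh}. In $MH(1)$, the map
$\beta$ is the inclusion of the fiber over the trivial triple in $Y_1$. This triple is fixed by the
exchange. So the involution carries $\beta$ to its composite with an automorphism of $S^{2,1}$, and it
preserves the class of $R$-algebras in which $\beta$ is invertible. By the universal property of
localization, the action extends uniquely to $R[\beta^{-1}]$. Restricting to weight $0$ gives the
action on $MGL$.
\qed

\end{document}
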